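\documentclass[12pt]{article}
\usepackage{fullpage, amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Multitask Efficiencies from Cheat Sheets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When several Boolean functions share an input, the number of queries needed to evaluate a subcollection of them is a monotone, subadditive set function. Drucker \cite{Dru09} proved a converse: every monotone, subadditive set function that vanishes only on the empty set arises in this way from total Boolean functions, up to scaling and an arbitrarily small relative error.

We give a short, self-contained proof of his theorem. Our functions are explicit: each is an AND of `cheat sheet' tests, in the sense of Aaronson, Ben-David and Kothari \cite{ABK16}. The proof does without the mystery bins, the exposure-resilient functions and the separation between deterministic and unambiguous query complexity on which the original argument rests.
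\end{abstract}

\section{Introduction}

The parity of $n$ bits takes $n$ queries to compute, and so does their majority; yet $n$ queries suffice for the two together. Sharing of this kind is easy to arrange. Other patterns are much less so. Can we find three functions such that any two of them can be evaluated with about $T$ queries, while all three require about $2T$?

This example is due to Drucker \cite{Dru09}, who observed that the costs cannot be exactly 1 and 2. He then showed that for large $T$ the pattern can be approximated as closely as we like, as can any other pattern that is monotone and subadditive. The purpose of this paper is to give an elementary explanation of that fact.

\subsection{Our Results}

Let $F = \{f_1, \ldots, f_l\}$ be Boolean functions of a common input $x \in \{0,1\}^n$. For $X \subseteq [l]$, write $C_F(X)$ for the least depth of a deterministic decision tree that outputs $(f_i(x))_{i \in X}$. An integer-valued function on the subsets of $[l]$ is an \textit{economic cost function} if it is zero on the empty set, positive elsewhere, monotone, and subadditive. We prove the main theorem of \cite{Dru09} in full.

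\begin{theorem}[Drucker]\label{main}
If the members of $F$ are nonconstant, then $C_F$ is an economic cost function.

Conversely, let $C$ be an economic cost function on the subsets of $[l]$, and let $\epsilon > 0$. Then there are integers $n, T > 0$ and a collection $F = \{f_1, \ldots, f_l\}$ of total functions $f_i : \{0,1\}^n \to \{0,1\}$ such that, for every $X \subseteq [l]$,
\[ (1-\epsilon)\, T \cdot C(X) \leq C_F(X) \leq (1+\epsilon)\, T \cdot C(X). \]
\end{theorem}

In our construction the lower bound holds without the factor $1-\epsilon$, and for fixed $C$ the upper bound holds with an additive error of $O(T^{2/3} \log T)$. No outside result is used.

\subsection{Outline and Methods}

For each nonempty $Y \subseteq [l]$, the input contains a \textit{block} of slightly more than $T \cdot C(Y)$ bits, and a large \textit{table}. The block encodes the address of one cell of its table, in a way that is expensive to decode but cheap to certify. We ask that this cell hold a certificate for the addresses of \textit{all} the blocks. The function $f_i$ says that this requirement is met for every $Y$ containing $i$.

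To evaluate the functions indexed by $X$, read block $X$ and check the cell it addresses. If the check fails, all the requested functions are 0. If it succeeds, we have learned every address, and the remaining checks are cheap. On the other hand, an algorithm making fewer than $T \cdot C(X)$ queries cannot pay for a family of blocks whose sets cover $X$. So for some $i \in X$, an adversary can keep it from finding any of the cells that decide $f_i$.

Our argument draws on two sources. From \cite{Dru09} we keep the overall plan: one component of weight $C(Y)$ for each set $Y$, a two-phase algorithm, and a covering argument for the lower bound. (Tables indexed by the solution to a hard query problem also appear there.) The device of storing certificates in a cell addressed by copies of AND-OR is the \textit{cheat sheet} of Aaronson, Ben-David and Kothari \cite{ABK16}, which was inspired by the pointer functions of \cite{GPW15, ABB15}. Steering the address to an unread cell is the standard way to prove a deterministic lower bound for a cheat sheet function.

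Where does the saving come from? In Drucker's proof, the only earlier one we know of, $f_i$ tests whether several `mystery bins' hold the \textit{same} key. His adversary needs a key that is still possible in all of these bins at once, and he obtains it by making each bin keep almost every key possible until the bin is almost fully paid for. To achieve this he combines Savick\'{y}'s separation of deterministic from unambiguous query complexity \cite{Sav02}, two tables that point at each other, a probabilistically constructed exposure-resilient encoding, and a simulation argument. Stronger separations are now known, some built from cheat sheets \cite{GPW15, Kot15}, but substituting them for Savick\'{y}'s leaves the other steps in place.

The new step here is to let every table certify every block. The blocks then have nothing to agree on, and the adversary needs only \textit{one} possible address with an unread cell in each block separately. The pigeonhole principle supplies it.

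\section{Definitions and Preliminary Results}

\subsection{Sets and Economic Cost Functions}

We index subcollections by subsets of $[l] = \{1, \ldots, l\}$, where \cite{Dru09} uses their characteristic vectors. In this notation, an economic cost function is a map $C : 2^{[l]} \to \mathbb{Z}$ such that
\begin{itemize}
\item[(1)] $C(\emptyset) = 0$, and $C(X) \geq 1$ for $X \neq \emptyset$;
\item[(2)] $C(X) \leq C(Y)$ whenever $X \subseteq Y$;
\item[(3)] $C(X \cup Y) \leq C(X) + C(Y)$ for all $X, Y$.
\end{itemize}
It follows that for any family $\mathcal{H}$ of subsets of $[l]$,
\begin{equation}\label{cover}
X \subseteq \bigcup_{Y \in \mathcal{H}} Y \quad \Longrightarrow \quad C(X) \leq \sum_{Y \in \mathcal{H}} C(Y). \tag{$*$}
\end{equation}

\subsection{Decision Trees and AND-OR Matrices}

We describe decision trees as deterministic, adaptive query algorithms, and assume without loss of generality that no bit is queried twice. A set of positions \textit{certifies} a function $h$ on input $x$ if $h(x') = h(x)$ for every $x'$ that agrees with $x$ at those positions.

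The \textit{value} of an $m \times m$ Boolean matrix is 1 if it has an all-ones row, and 0 otherwise. The \textit{row adversary} answers a query to a matrix entry with 0 if that entry is the last unqueried one in its row, and with 1 otherwise. The following facts are folklore.

\begin{claim}\label{andor}
\textup{(a)} The value of any $m \times m$ matrix is certified by some $m$ of its positions.

\textup{(b)} While at least one entry is unqueried, the row adversary's answers are consistent with both values.
\end{claim}

\begin{proof}
For (a), take an all-ones row if there is one, and otherwise a zero from each row. For (b), note that every fully queried row contains a zero, while the other rows have shown only ones. So setting all unqueried entries to 1 gives value 1, and setting them all to 0 gives value 0.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{First Steps}

The first half of the theorem is routine. Outputting nothing takes no queries, while a nonconstant function takes at least one; this gives (1). A tree for $Y$ serves for any $X \subseteq Y$ if we drop some outputs, which gives (2). Running a tree for $X$ and then a tree for $Y$ gives (3).

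For the second half we prove the following. From now on $C$ is fixed, and constants in $O(\cdot)$ depend only on $C$ and $l$.

\begin{lemma}\label{key}
For every integer $m \geq 2$ there is a collection $F = \{f_1, \ldots, f_l\}$ of total Boolean functions on a common input such that, with $T = m^3$, every nonempty $X \subseteq [l]$ satisfies
\[ T \cdot C(X) \leq C_F(X) \leq T \cdot C(X) + O(m^2 \log m). \]
\end{lemma}

For large $m$ the error term is at most $\epsilon T \leq \epsilon T \cdot C(X)$. Since also $C_F(\emptyset) = C(\emptyset) = 0$, Lemma \ref{key} implies Theorem \ref{main}.

\subsection{Construction of the Functions}

Let $k = \lceil \log_2 (T \cdot C([l])) \rceil = O(\log m)$. The input $x$ consists of a block and a table for each nonempty $Y \subseteq [l]$, all on disjoint variables.

\begin{itemize}
\item \textit{Block $Y$} is a sequence of $n_Y = m\,C(Y) + k$ Boolean matrices, each $m \times m$. Their values form the \textit{address} $a_Y \in \{0,1\}^{n_Y}$. Let $N = \sum_Y n_Y = O(m)$ be the number of matrices in all blocks together.

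\item \textit{Table $Y$} has one \textit{cell} for each string in $\{0,1\}^{n_Y}$. A cell is a list of $mN$ pointers, each naming one of the $m^2 N$ matrix positions in the whole input. A pointer occupies $b = \lceil \log_2 (m^2 N) \rceil$ bits and is decoded by a fixed surjection from $\{0,1\}^b$ onto these positions.
\end{itemize}

A cell is \textit{valid} on $x$ if the positions it lists certify the values of all $N$ matrices. Define total Boolean functions $f_1, \ldots, f_l$ by
\[ f_i(x) = 1 \quad \Longleftrightarrow \quad \text{for every $Y$ containing $i$, cell $a_Y$ of table $Y$ is valid.} \]

We will use two properties of cells.
\begin{itemize}
\item[(i)] Any given cell can be tested for validity with at most $mN(b+1) = O(m^2 \log m)$ queries, by reading it and then the positions it lists. If it is valid, these queries reveal every address $a_Y$.

\item[(ii)] However the matrices are filled, any cell can be made either valid or invalid by setting its own bits. To make it valid, list the $m$ positions given by Claim \ref{andor}(a) for each matrix. To make it invalid, let all pointers be equal; as $N \geq 2$, some matrix then has no listed position.
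\end{itemize}

\subsection{The Upper Bound}

Fix a nonempty $X \subseteq [l]$. The following algorithm computes $(f_i(x))_{i \in X}$.

\begin{itemize}
\item[] \textbf{Phase 1:} Read all of block $X$ to learn $a_X$, and test cell $a_X$ of table $X$. If it is invalid, then $f_i(x) = 0$ for every $i \in X$, and we stop.

\item[] \textbf{Phase 2:} Otherwise, by (i), we know every address. Test cell $a_Y$ of table $Y$ for each of the other sets $Y$. The results determine all of $f_1(x), \ldots, f_l(x)$.
\end{itemize}

Block $X$ has $m^2 n_X = T \cdot C(X) + m^2 k$ bits, and fewer than $2^l$ cells are tested. Hence $C_F(X) \leq T \cdot C(X) + O(m^2 \log m)$.

\subsection{The Lower Bound}

Fix a nonempty $X \subseteq [l]$, and let $P$ be an algorithm that always makes fewer than $T \cdot C(X)$ queries. Answer its queries to each matrix by that matrix's row adversary, and its queries to the tables with 0.

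When $P$ halts, call $Y$ \textit{heavy} if block $Y$ has received at least $T \cdot C(Y)$ queries. The blocks are disjoint, so
\[ \sum_{Y \text{ heavy}} C(Y) < C(X). \]
By \eqref{cover}, some $i \in X$ belongs to no heavy set.

Consider any $Y$ containing $i$. Block $Y$ has received fewer than $m^3 C(Y)$ queries, so fewer than $m\,C(Y)$ of its matrices have been fully read, and at least $k$ have not. By Claim \ref{andor}(b), at least $2^k \geq T \cdot C([l]) \geq T \cdot C(X)$ values of $a_Y$ are consistent with the answers given. But $P$ has queried bits in fewer than $T \cdot C(X)$ cells. We can therefore complete block $Y$ so that cell $a_Y$ of table $Y$ is entirely unread.

Do this for every $Y$ containing $i$, and fix all other unqueried bits outside the chosen cells arbitrarily. By (ii) we can now make all the chosen cells valid, so that $f_i(x) = 1$, or make them all invalid, so that $f_i(x) = 0$. Both inputs agree with every answer $P$ received, so $P$ errs on one of them. Thus $C_F(X) \geq T \cdot C(X)$, which completes the proof of Lemma \ref{key} and of Theorem \ref{main}. \qed

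\end{document}
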